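\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dang}{\operatorname{dang}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\E}{\mathbb{E}}

\title{The Threshold of the Biased Game\\ for Every Spanning Graph of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $n^{o(1)}$, the threshold bias of the Maker-Breaker $H$-game on $K_n$ for every $n$-vertex graph $H$ whose maximum degree is bounded and at least two. We also prove the conjecture of Liebenau and Nenadov that, for $\Delta\ge3$, Maker can build every spanning graph of maximum degree $\Delta$ against a bias of order $n^{2/(\Delta+3)}$.
\end{abstract}

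\section{Introduction}

Let $H$ be a graph on $n$ vertices, some of which may be isolated. In the $H$-game with bias $b$, Breaker and Maker take turns claiming free edges of $K_n$. Breaker starts and claims $b$ edges per turn, while Maker claims one. Maker wins if her graph comes to contain a copy of $H$. The \emph{threshold bias} $b(H)$ is the largest $b$ for which she has a winning strategy.

The best understood case is the Hamilton cycle. An upper bound of Chv\'atal and Erd\H{o}s~\cite{CE} and a lower bound of Krivelevich~\cite{Kri} give $b(C_n)=(1+o(1))n/\ln n$. Brustle, Clusiau, Narayan, Ndiaye, Reed and Seamone~\cite{BCN} sharpened the error term and showed that Maker needs only $n+o(n)$ turns. Here the threshold bias is asymptotically the reciprocal of the threshold probability for $G(n,p)$ to contain $H$. This agreement is known as the random graph intuition. At the other extreme, when $H$ is a fixed graph padded with isolated vertices, Bednarska and {\L}uczak~\cite{BL} showed that $b(H)$ is governed by the $2$-density of $H$, and the intuition usually fails.

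Much less is known about general spanning graphs. Allen, B\"ottcher, Kohayakawa, Naves and Person~\cite{ABKNP} proved that $b(H)=\Omega((n/\ln n)^{1/\Delta})$ whenever $H$ has maximum degree $\Delta$. Liebenau and Nenadov~\cite{LN} proved that for $\Delta\ge3$ the $K_{\Delta+1}$-factor has threshold bias $\Theta(n^{2/(\Delta+3)})$. They conjectured that no graph of maximum degree $\Delta$ has a threshold of smaller order \cite[Conjecture 1.3]{LN}.

We find the exponent of $b(H)$ for all graphs of bounded degree, and we prove this conjecture. To state the answer, we identify a subgraph $J$ of $H$ with its nonempty edge set. We write $V(J)$ for the set of vertices it touches, $v(J)=|V(J)|$ and $e(J)=|J|$. Given a vertex $x$ of $H$, called the root, and $a,\alpha\in[0,1]$, put
\[
f(J)=\begin{cases} v(J)-1+a-\alpha e(J)&\text{if }x\in V(J),\\ v(J)-\alpha e(J)&\text{otherwise.}\end{cases}
\]
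Thus $n^{f(J)}$ is roughly the expected number of copies of $J$ in $G(n,n^{-\alpha})$ when the root is confined to $n^a$ given vertices.

\begin{definition}\label{d:lambda}
An edge $e$ of $J$ is \emph{critical} if $f(J')>f(J)$ for every proper subgraph $J'$ of $J$ containing $e$. We call $J$ an \emph{obstacle} if $f(J)<0$ or $J$ has at least two critical edges. The vertex $x$ is \emph{$(a,\alpha)$-safe} if no subgraph of $H$ is an obstacle. Finally, $\lambda(H)$ is the largest $\alpha\in[0,1]$ such that, for every $k\in\{1,\dots,n\}$, at least $k$ vertices of $H$ are $(\log_n k,\alpha)$-safe.
\end{definition}

The maximum exists because there are no obstacles when $\alpha=0$, and obstacles are defined by strict inequalities.

\begin{theorem}\label{t:main}
Let $\Delta\ge2$ and $\eps>0$, and let $n$ be sufficiently large.
\begin{enumerate}
\item[(i)] If $\beta\in[0,1]$ and $b\le n^{\beta-\eps}$, then Maker can build a graph containing every $n$-vertex graph $H$ with maximum degree at most $\Delta$ and $\lambda(H)\ge\beta$.
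\item[(ii)] If $H$ has $n$ vertices and maximum degree at least $2$, and $b\ge n^{\lambda(H)+\eps}$, then Breaker wins the $H$-game.
\end{enumerate}
Hence $b(H)=n^{\lambda(H)+o(1)}$, uniformly over all $H$ with maximum degree between $2$ and $\Delta$.
\end{theorem}

Theorem~\ref{t:main} gives only the exponent, so it does not recover the finer estimates quoted above. For the conjecture of Liebenau and Nenadov we can remove the error term. By their upper bound, the following is best possible apart from the value of $c$.

\begin{theorem}\label{t:LN}
For every $\Delta\ge3$ there is $c>0$ such that, if $n$ is large and $b\le cn^{2/(\Delta+3)}$, then Maker can build a graph containing every $n$-vertex graph of maximum degree at most $\Delta$.
\end{theorem}

We also evaluate $\lambda$ for two basic families. The $k$th power $C_n^k$ of a Hamilton cycle appears in $G(n,p)$ at $p=n^{-1/k+o(1)}$ \cite{Rio,KNP}. It turns out that the random graph intuition predicts the right exponent exactly when $k=1$ or $k\ge5$.

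\begin{theorem}\label{t:powers}
For fixed $k\ge2$ we have $b(C_n^k)=n^{1/w_k+o(1)}$, where
\[
w_2=3,\qquad w_3=\frac72,\qquad w_4=\frac{21}5,\qquad w_k=k\ \text{ for }k\ge5.
\]
\end{theorem}

\begin{theorem}\label{t:factors}
Let $F$ be a fixed graph with maximum degree at least $2$, and let $\beta$ be the largest number such that some vertex is $(0,\beta)$-safe in $F$. Then the threshold bias for building an $F$-factor is $n^{\beta+o(1)}$.
\end{theorem}

Section~\ref{s:sketch} outlines the argument and says which parts come from earlier work. Section~\ref{s:strategy} sets out Maker's strategy, Section~\ref{s:length} bounds what Breaker gains while it runs, and Section~\ref{s:verify} proves that it succeeds. Breaker's strategy is in Section~\ref{s:breaker}. Theorems~\ref{t:LN}--\ref{t:factors} are proved in Section~\ref{s:apps}.

We use some standard conventions. The vertex set of $K_n$ is $V$, and Maker's graph is $M$. Extra edges never hurt their owner, so we let Maker pass and let Breaker claim fewer than $b$ edges. A player can follow a bounded number of strategies at once, at the cost of a constant factor in the bias: Breaker divides each turn among them, and Maker serves them in rotation. Each strategy ignores the edges claimed for the others. If Maker has a random strategy that wins with positive probability against each fixed strategy of Breaker, then she has a winning strategy.

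\section{A Proof Sketch}\label{s:sketch}

The strategies of \cite{Kri,BCN} first protect individual vertices, using the notion of danger due to Gebauer and Szab\'o~\cite{GS}. They then exploit a supply of useful edges too large for Breaker to exhaust. Our strategy has the same two parts, but protecting a vertex now means placing it in many copies of a bounded piece $F$ of $H$.

Obstacles decide whether this can be done. If $e$ is a critical edge of $J$, then Breaker can stop Maker from completing $J$ unless she claims $e$ last. So if $J$ has two critical edges, she cannot complete it at all. If there is no obstacle, then the edges of $F$ can be put in an order in which Maker can deal with each one faster than Breaker can do damage through the later ones.

In Phase~1 Maker uses this order at all vertices at once. As in \cite{BL,FKN,ABKNP}, she takes her edges from a random graph that she exposes gradually. The new difficulty is that different vertices must share edges, and that Breaker can attack sets of vertices of any size. She therefore serves endangered vertices in batches, on several time scales.

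In Phase~2 she claims almost all of a second random graph. To prove that this completes $H$ we use the recent theorem of Campos and Cheng~\cite{CC}. We apply it by the method that Campos, Morris, Morris and Riordan~\cite{CMMR} developed for universality in $G(n,p)$: cover the exceptional vertices by pieces built in advance, and embed the rest by the local lemma. Definition~\ref{d:ready} and the proof of Lemma~\ref{l:complete} are adapted from their work. As in \cite{LN}, we use Haxell's theorem to make the pieces disjoint.

We end this section with two facts about safe vertices. Call a graph \emph{$\alpha$-sparse} if $v(J)-\alpha e(J)\ge2-\alpha$ for all its subgraphs $J$, that is, if its $2$-density is at most $1/\alpha$.

\begin{lemma}\label{l:mono}
\begin{enumerate}
\item[(i)] If $x$ is $(a,\alpha)$-safe, $\alpha'\le\alpha$ and $a'\ge a-(\alpha-\alpha')$, then $x$ is $(a',\alpha')$-safe.
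\item[(ii)] If some vertex is $(a,\alpha)$-safe, then $H$ is $\alpha$-sparse. If $H$ is $\alpha$-sparse, then every vertex is $(1,\alpha)$-safe.
\item[(iii)] If at least $n^{1-\eps}$ vertices are $(0,\alpha)$-safe, then $\lambda(H)\ge\alpha-\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f(\emptyset)=0$ and let $J'\subsetneq J$. Passing from $(a',\alpha')$ to $(a,\alpha)$ increases $f(J')-f(J)$ by at least $(\alpha-\alpha')-\max(a-a',0)\ge0$. So obstacles remain obstacles, which proves (i).

For (ii), part (i) lets us take $a=1$. Every single edge then has $f=2-\alpha$. So a minimal subgraph with $f<2-\alpha$ is an obstacle, and every obstacle has $f<2-\alpha$.

For (iii), the given vertices suffice when $k\le n^{1-\eps}$. For larger $k$, every vertex is $(\log_nk,\alpha-\eps)$-safe by (ii) and (i).
\end{proof}

\begin{lemma}\label{l:order}
If $x$ is $(a,\alpha)$-safe in $F$, then there are an ordering $e_1,e_2,\dots$ of $E(F)$ and subgraphs $J_i$ such that $e_i\in J_i\subseteq\{e_1,\dots,e_i\}$, the graph $J_i$ minimizes $f$ among all subgraphs of $F$ containing $e_i$, and $f(J_1)\le f(J_2)\le\cdots$.
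\end{lemma}

\begin{proof}
For each edge $e$, choose $J_e\ni e$ to minimize the pair $(f(J_e),e(J_e))$ lexicographically. Sort the edges by these pairs. Suppose that some $e'\in J_e$ comes after $e$. Then $J_e$ also attains the minimum for $e'$. So $e$ and $e'$ are both critical in $J_e$, a contradiction.
\end{proof}

\section{Maker's Strategy}\label{s:strategy}

In Sections~\ref{s:strategy}--\ref{s:verify} we fix $\Delta$, $\eps$ and $\alpha$, where $1/\eps$ is an integer and $\eps\le\alpha\le1-2\eps$. We also fix a strategy of Breaker with bias $b\le n^{\alpha-\eps}$. Set
\[
p=n^{-\alpha},\qquad \gamma=\eps/40,\qquad L=1/\gamma,\qquad K=2\Delta^{1+3/\eps}/\eps,\qquad \theta=1/(4K^2L).
\]
Split $V$ into two \emph{halves} whose sizes differ by at most one.

Maker uses a random graph $G$ as follows. She \emph{exposes} a pair by finding out whether it is an edge of $G$. She exposes every pair as soon as Breaker claims it, and we call the pair a \emph{hit} if it lies in $G$. To spend a turn \emph{working on} a list of pairs, she exposes its unexposed pairs one by one until she finds an edge of $G$, and she claims that edge. If the list runs out, she passes. Thus every exposed edge of $G$ is either hers or a hit.

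\subsection{Phase 1: Building rooted copies}

A \emph{template} consists of a connected $(\alpha+\eps)$-sparse graph $F$ on at most $K$ vertices, a multiple $a\in[0,1]$ of $\gamma$, a vertex $x$ that is $(a,\alpha)$-safe in $F$, and a choice $V_x$ of one of the halves. Up to isomorphism there are $O(1)$ templates. Each has its own independent random graph $G\sim G(n,p)$. We describe the play for one template.

Call the vertices of $V_x$ \emph{roots}. In the other half, fix disjoint sets $V_y$ of size $\lfloor n/(3K)\rfloor$, one for each vertex $y\ne x$ of $F$. A \emph{placement} of $T\subseteq V(F)$ is a map $\phi$ on $T$ with $\phi(y)\in V_y$ for all $y\in T$. A \emph{copy} is a placement of $V(F)$ that maps every edge of $F$ into $G$. For a root $v$, let $\nu_v$ be the measure giving mass $1/\Phi$ to each copy with $\phi(x)=v$, where $\Phi=p^{e(F)}\prod_{y\ne x}|V_y|$. Its expected total mass is $1$.

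Take $e_i$ and $J_i$ from Lemma~\ref{l:order}, and put $s_i=f(J_i)-a$. Call $e_i$ \emph{early} if $f(J_i)<2-\alpha$, and let $e_1,\dots,e_m$ be the early edges. Since $F$ is $\alpha$-sparse, for $i\le m$ we have $x\in V(J_i)$ and
\begin{equation}\label{e:si}
s_i=v(J_i)-1-\alpha e(J_i)\ge1-\alpha\ge80\gamma.
\end{equation}

For $i\le m$, let $\mathcal L_i(v)$ be the set of pairs $\phi(e_i)$, where $\phi$ ranges over the placements of $V(F)$ with $\phi(x)=v$ and $\phi(e_1),\dots,\phi(e_{i-1})\in G$. The root $v$ is \emph{$i$-finished} if all pairs in $\mathcal L_1(v),\dots,\mathcal L_i(v)$ are exposed. Once $v$ is $(i-1)$-finished, Maker knows $\mathcal L_i(v)$. The \emph{danger} of $v$ is
\[
\dang(v)=\nu_v\{\phi:\text{Breaker owns }\phi(e_i)\text{ for some }i\le m\}.
\]
Maker does not know this number. She uses the \emph{estimated danger}, which is its expectation over the pairs not yet exposed.

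The template has the following workers.
\begin{itemize}
\item One worker always works on the list of all pairs.
\item For $1\le i\le m$ and $0\le\ell<L$ there is a worker $(i,\ell)$. Its turns are divided into periods of length
\[
\tau_{i,\ell}=\left\lceil n^{\gamma}\min\{n^{1-\ell\gamma+s_i},\,n^{2-\alpha}\}\right\rceil .
\]
Put $\theta_{i,\ell}=((i-1)L+\ell)\theta$. At the start of a period, the worker selects all roots $v$ that are $(i-1)$-finished, are not $i$-finished, and have estimated danger at least $\theta_{i,\ell}+\theta/4$. During the period it works on the union of their lists $\mathcal L_i(v)$.
\end{itemize}
In a \emph{round}, Maker gives one turn to each worker of each template. Periods start at the beginning of a round, and \emph{time $t$} is the moment when $t$ rounds have been played. Phase~1 lasts $\lceil pn^2\rceil$ rounds.

\subsection{Phase 2: Adding a random graph}

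Put $p^*=n^{\eps/4}p$. Maker takes a fresh random graph $G^*\sim G(n,2p^*)$ and exposes the pairs that Breaker already owns. She then works on the list of all pairs for $\lceil2p^*n^2\rceil$ turns.

\section{Analyzing the Length of the Game}\label{s:length}

A round has $O(1)$ turns, so Breaker owns $O(bpn^2)=O(n^{2-\eps})$ edges after Phase~1. We also need to bound his hits.

\begin{lemma}\label{l:hits}
\begin{enumerate}
\item[(i)] With probability $1-o(1)$, for every template, all pairs are exposed by the end of Phase~1, and any $t$ consecutive rounds contain at most $tn^{-5\gamma}+\ln^2n$ hits.
\item[(ii)] Let $\eta\ge n^{-2\gamma}$, and suppose that Breaker owns at most $\eta^5n^2$ edges when Phase~2 starts. With probability $1-o(1)$, Maker ends with all but at most $5\eta^5p^*n^2$ edges of $G^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
With probability $1-o(1)$ we have $e(G)<pn^2$ and $e(G^*)<2p^*n^2$, and then the lists of all pairs are exhausted in time.

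Maker's moves depend only on exposed pairs. So, given the past, each pair Breaker claims in Phase~1 is a hit with probability at most $p$. The number of hits in $t$ given rounds is therefore dominated by a binomial variable of mean $O(tn^{-\eps})$. Chernoff's inequality and a union bound give (i).

In (ii), Breaker ends with at most $\eta^5n^2+O(n^{2-3\eps/4})\le2\eta^5n^2$ edges. Each is a hit with conditional probability at most $2p^*$, and we apply Chernoff's inequality again.
\end{proof}

\section{Verifying Maker's Strategy}\label{s:verify}

Throughout this section $H$ has $n$ vertices and maximum degree at most $\Delta$. A \emph{site} is a set $W$ of at most $K$ vertices of $H$ such that
\begin{equation}\label{e:site}
|A|\ge(\alpha+\eps)\bigl(e(H[W\cup A])-e(H[W])\bigr)\qquad\text{for all }A\subseteq V(H)\setminus W.
\end{equation}
Its \emph{boundary} consists of its vertices with a neighbour outside it. A vertex of a template is \emph{remote} if its distance from $x$ in $F$ is at least $3/\eps$.

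\begin{definition}\label{d:ready}
The graph $M$ is \emph{$\eta$-ready} for $H$ if the following holds for every set $X$ of at most $\eta n$ vertices and every set $Y$ of at most $\eta pn^2$ pairs. There are at most $\eta n$ sites, at pairwise distance greater than $12K/\eps$ and with union $W$, and an embedding $\psi$ of $H[W]$ in $M$, such that
\begin{itemize}
\item $X\subseteq\psi(W)$, and no boundary vertex is mapped into $X$;
\item no two boundary vertices of the same site are mapped to a pair in $Y$.
\end{itemize}
\end{definition}

The proof rests on three lemmas.

\begin{lemma}\label{l:rooted}
With probability $1-o(1)$, the following holds after Phase~1 for every template, all sets $S,X$ of at most $n^{1-\gamma}$ vertices, and every set $Y$ of at most $n^{2-\alpha-\gamma}$ pairs. For all but at most $n^{-\gamma}(n^a+|S|)$ roots $v$, there is a copy $\phi$ with $\phi(x)=v$ and all edges in $M$ that maps no vertex other than $x$ into $S$, no remote vertex into $X$, and no two remote vertices to a pair in $Y$.
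\end{lemma}

\begin{lemma}\label{l:ready}
If the conclusion of Lemma~\ref{l:rooted} holds, then $M$ is $n^{-2\gamma}$-ready for every $H$ with $\lambda(H)\ge\alpha+2\eps$.
\end{lemma}

\begin{lemma}\label{l:complete}
There is $\eta_0=\eta_0(\Delta,\eps)>0$ such that the following holds for $n^{-2\gamma}\le\eta\le\eta_0$. Suppose that Maker starts Phase~2 from any position in which Breaker owns at most $\eta^5n^2$ edges. Then with probability $1-o(1)$ her final graph contains every $(\alpha+2\eps)$-sparse $H$ for which her initial graph was $\eta$-ready.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Take $\eta=n^{-2\gamma}$. After Phase~1 Breaker owns $O(n^{2-\eps})\le\eta^5n^2$ edges. By Lemma~\ref{l:mono}(ii) and Lemmas~\ref{l:rooted}--\ref{l:complete}, with probability $1-o(1)$ Maker builds every $H$ with $\lambda(H)\ge\alpha+2\eps$.

Given $\beta\ge4\eps$, let $\alpha$ be the largest multiple of $\eps$ with $\alpha+2\eps\le\beta$. Then $n^{\alpha-\eps}\ge n^{\beta-4\eps}$, and only finitely many values of $\alpha$ arise. This proves the statement with $4\eps$ in place of $\eps$, the case $\beta<4\eps$ being vacuous.
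\end{proof}

\subsection{The Proof of Lemma~\ref{l:rooted}}

Fix a template. For $A,T\subseteq V(F)$ put
\[
h(A)=|A\setminus\{x\}|-\alpha e(F[A]),\qquad s(T)=\min_{A\supseteq T}h(A).
\]
Put $g(T)=1$ if $|T|=1$, and $g(T)=2-\alpha$ if $|T|=2$. Since $F$ is $\alpha$-sparse, $h$ is nonnegative, and
\begin{equation}\label{e:h}
h(A)\ge1-\alpha\ \text{ if }A\not\subseteq\{x\},\qquad h(A)\ge g(T)\ \text{ if }T\subseteq A\text{ and }x\notin A.
\end{equation}
The choice of $J_j$ gives $s(e_j)\ge s_j$ for every edge $e_j$. We also have
\begin{equation}\label{e:remote}
s(T)\ge g(T)\quad\text{if $T$ consists of one or two remote vertices.}
\end{equation}
Indeed, let $A\supseteq T$. If $F[A]$ contains a path from $x$ to $T$, then $h(A)\ge\eps e(F[A])-1\ge2$, because $F$ is $(\alpha+\eps)$-sparse. Otherwise we may delete the component containing $x$, if there is one, without increasing $h$, and then apply \eqref{e:h}.

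For a set $Z$ of placements of $T$, write $\nu_v(Z)$ for the mass of the copies whose restriction to $T$ lies in $Z$.

\begin{lemma}\label{l:random}
With probability $1-o(1)$ the following hold.
\begin{enumerate}
\item[(a)] Each $\nu_v$ has total mass $1+o(1)$, and $\nu_v(\psi)\le n^{-s(T)+o(1)}$ for every placement $\psi$ of every set $T$.
\item[(b)] Each list $\mathcal L_i(v)$ contains at most $n^{s_i+o(1)}$ edges of $G$.
\item[(c)] At all times, every estimated danger is within $\theta/4$ of the true danger.
\item[(d)] Let $T\ne\{x\}$ have one or two vertices, and let $Z$ be any set of at most $n^{g(T)-\gamma}$ placements of $T$. Then at most $|Z|n^{\gamma-s(T)}$ roots $v$ satisfy $\nu_v(Z)\ge1/\ln n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that an event is \emph{very likely} if it has probability $1-n^{-\omega(1)}$. We use the following form of the Kim--Vu inequality~\cite{KV}. Let $P$ be a multilinear polynomial of bounded degree, with nonnegative coefficients, in at most $n^2$ independent indicator variables. Suppose that all partial derivatives of positive order have expectation at most $E'$, and let $E=\max(\E P,E')$. Then very likely $|P-\E P|\le(\ln n)^{O(1)}\sqrt{EE'}$.

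For a placement $\psi$ of a set $A\ni x$, let $\ext(\psi)$ count the extensions of $\psi$ to $V(F)$ that map every edge not inside $A$ into $G$. Its expectation is $O(\Phi n^{-h(A)})$. Each of its nonzero partial derivatives is at most $\ext(\psi')$ for some extension $\psi'$ of $\psi$. So very likely
\begin{equation}\label{e:ext}
\ext(\psi)\le\Phi n^{-s(A)+o(1)}\qquad\text{for all such $A$ and $\psi$.}
\end{equation}
Taking $A=T\cup\{x\}$ gives the second part of (a).

Now expose some pairs, possibly adaptively. By Markov's inequality it is very likely that \eqref{e:ext} remains very likely given the outcome. Fix such an outcome and any set $\mathcal A$ of placements of $V(F)$. Then $\nu_v(\mathcal A)$ is a polynomial in the unexposed pairs, which are still independent. The quantities $\ext(\psi)/\Phi$ never exceed $n^{O(1)}$. So by \eqref{e:ext} and \eqref{e:h}, this polynomial has conditional expectation at most $n^{o(1)}$, and its derivatives have conditional expectation at most $n^{\alpha-1+o(1)}$. Hence, very likely,
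\begin{equation}\label{e:conc}
\bigl|\nu_v(\mathcal A)-\E[\nu_v(\mathcal A)\mid\text{exposed pairs}]\bigr|\le n^{-\gamma}.
\end{equation}
This gives (c) and, with nothing exposed, the first part of (a). Applied to $J_i$ in place of $F$, it shows that $J_i$ has at most $n^{s_i+o(1)}$ copies rooted at $v$. Every edge of $G$ in $\mathcal L_i(v)$ is the image of $e_i$ in one of them, so (b) follows.

We turn to (d), and write $s=s(T)$ and $g=g(T)$. If $x\in T$, then each member of $Z$ belongs to just one root, and (d) follows from (a). So assume $x\notin T$.

Expose all pairs disjoint from $V_x$. Given these, the measures $\nu_v$ on placements of $T$ are independent and have a common mean $\bar\nu$. The argument for \eqref{e:ext}, applied to $F-x$, shows together with \eqref{e:h} that very likely $\bar\nu(\psi)\le n^{-g+o(1)}$ for every $\psi$. Fix an outcome for which this holds and \eqref{e:conc} applies. Then
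\begin{equation}\label{e:oneroot}
\Pr\bigl(\nu_v(Z')\ge1/(2\ln n)\bigr)\le n^{-5}\qquad\text{for each fixed $Z'$ with }|Z'|\le2n^{g-\gamma/3}.
\end{equation}
For a sequence $v_1,\dots,v_u$ of distinct roots, put
\[
\Lambda=n^{\gamma/3}(un^{-g}+n^{-s}),\qquad Z_j=\Bigl\{\psi:\sum_{i<j}\nu_{v_i}(\psi)\ge\Lambda\Bigr\}.
\]
Call $j$ \emph{exceptional} if $|Z_j|\le2n^{g-\gamma/3}$ and $\nu_{v_j}(Z_j)\ge1/(2\ln n)$. The set $Z_j$ is determined by the earlier roots. So by \eqref{e:oneroot}, the probability that at least $u/2$ indices are exceptional is at most $2^un^{-5u/2}$. There are at most $n^u$ sequences of length $u$. Hence with probability $1-o(1)$ this happens for no nonempty sequence.

Assume this and (a), and let $v_1,\dots,v_u$ be the roots with $\nu_v(Z)\ge1/\ln n$. Every $Z_j$ has size at most $2u/\Lambda\le2n^{g-\gamma/3}$. So $\nu_{v_j}(Z\setminus Z_j)\ge1/(2\ln n)$ for at least $u/2$ indices $j$. On the other hand, every $\psi$ satisfies
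\[
\sum_{j:\,\psi\notin Z_j}\nu_{v_j}(\psi)\le\Lambda+n^{-s+o(1)}\le2\Lambda.
\]
Therefore
\[
\frac{u}{4\ln n}\le2\Lambda|Z|\le2un^{-2\gamma/3}+2|Z|n^{\gamma/3-s},
\]
which gives $u\le|Z|n^{\gamma-s}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:rooted}]
Assume the conclusions of Lemmas~\ref{l:hits}(i) and~\ref{l:random}, and that $e(G)<pn^2$. Dangers never decrease. A round contains $O(\ln^2n)$ hits, so by Lemma~\ref{l:random}(a) it raises each danger by $o(1)$.

For $1\le i\le m$ and $0\le\ell\le L$, let $U_{i,\ell}(t)$ be the set of roots that at time $t$ have danger at least $\theta_{i,\ell}$ and are not $i$-finished. We claim that
\begin{equation}\label{e:U}
|U_{i,\ell}(t)|<n^{1-\ell\gamma}\qquad\text{for all }t.
\end{equation}
We use induction on $(i,\ell)$ in lexicographic order. The case $\ell=0$ is trivial, so we pass from $(i,\ell)$ to $(i,\ell+1)$. Write $\tau=\tau_{i,\ell}$.

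Every root with danger at least $\theta_{i,0}$ is $(i-1)$-finished. This is trivial for $i=1$, and for $i>1$ it is \eqref{e:U} for $(i-1,L)$. By Lemma~\ref{l:random}(c), the roots selected by worker $(i,\ell)$ all lie in $U_{i,\ell}$. They include every member of $U_{i,\ell}$ with danger at least $\theta_{i,\ell}+\theta/2$. By \eqref{e:U} and Lemma~\ref{l:random}(b), their lists together contain fewer than $\tau$ edges of $G$. So all selected roots are $i$-finished by the end of the period.

Fix $t$, let $t_0=\max(0,t-2\tau)$, and let $Z$ be the set of hits made between times $t_0$ and $t$. Consider $v\in U_{i,\ell+1}(t)$. Its danger at time $t_0$ was less than $\theta_{i,\ell}+\theta/2$, since either $t_0=0$ or a whole period lies between $t_0$ and $t$. Let $t_1\ge t_0$ be the last time at which its danger was less than $\theta_{i,\ell}+\theta/2$.

At time $t_1$ the danger of $v$ was at least $\theta_{i,\ell}$, so $v$ was $(i-1)$-finished. Hence for every copy $\phi$ rooted at $v$, the edges $\phi(e_1),\dots,\phi(e_{i-1})$ were already claimed. The danger has since grown by at least $\theta/2$. It follows that for some $j$ with $i\le j\le m$,
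\[
\nu_v\{\phi:\phi(e_j)\in Z\}\ge\frac{\theta}{2m}\ge\frac1{\ln n}.
\]
By Lemma~\ref{l:hits}(i) and \eqref{e:si},
\[
|Z|\le n^{-3\gamma}\min\{n^{1-\ell\gamma+s_i},\,n^{2-\alpha}\}.
\]
Since $s(e_j)\ge s_j\ge s_i$, Lemma~\ref{l:random}(d) now gives
\[
|U_{i,\ell+1}(t)|\le m|Z|n^{\gamma-s_i}\le mn^{1-(\ell+2)\gamma}.
\]
This proves \eqref{e:U}.

In particular, a root that is not $m$-finished has danger less than $\theta_{m,L}\le1/4$. The danger of an $m$-finished root no longer changes. So all dangers are at most $1/3$ at the end of Phase~1. This also holds trivially if $m=0$.

Now let $Z$ be the set of all hits, so that $|Z|\le n^{2-\alpha-4\gamma}$. If $e_j$ is not early, then $s(e_j)\ge2-\alpha-a$. By Lemma~\ref{l:random}(d), at most $n^{a-3\gamma}$ roots have $\nu_v\{\phi(e_j)\in Z\}\ge1/\ln n$. Similarly, for each $y\ne x$, at most $|S|n^{\gamma-(1-\alpha)}$ roots have $\nu_v\{\phi(y)\in S\}\ge1/\ln n$. Discard all these roots. There are at most $n^{-\gamma}(n^a+|S|)$ of them.

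For any root, the copies that violate the conditions on $X$ or $Y$ have mass at most $n^{-\gamma+o(1)}$, by \eqref{e:remote} and Lemma~\ref{l:random}(a). Every edge of $G$ that is not a hit belongs to Maker. So for each remaining root the copies we want have mass at least $2/3-o(1)$.
\end{proof}

\subsection{The Proof of Lemma~\ref{l:ready}}

We first show how to choose disjoint pieces that cover a given set.

\begin{lemma}\label{l:pack}
Let $X\subseteq V$. For $v\in X$ let $\mathcal B_v$ be a family of nonempty sets of size at most $r$, all disjoint from the half containing $v$. (The sets may contain elements outside $V$.) Suppose that for every nonempty $U\subseteq X$ and every set $S$ of size at most $2r|U|$, some member of $\bigcup_{v\in U}\mathcal B_v$ avoids $S$. Then there are $X_0\subseteq X$ and $B_v\in\mathcal B_v$, for $v\in X_0$, such that the sets $B_v\cup\{v\}$ are pairwise disjoint and cover $X$.
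\end{lemma}

\begin{proof}
Haxell's theorem~\cite{Hax} states that this hypothesis yields pairwise disjoint sets $B_v\in\mathcal B_v$, one for each $v\in X$. Form a digraph on $X$ with an arc from $v$ to $v'$ whenever $v'\in B_v$. All indegrees are at most one, so each weak component has at most one source. Every arc joins the two halves.

In each component, put into $X_0$ the vertices lying in the same half as the source. If there is no source, use either half. No arc joins two vertices of $X_0$, and every other vertex of $X$ receives an arc from $X_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ready}]
The graph $H$ is $(\alpha+2\eps)$-sparse. For $x\in V(H)$, let $B$ be the ball of radius $3/\eps$ about $x$. Let $W_x$ be a smallest set minimizing $|W|-(\alpha+\eps)e(H[W])$ over all $W\supseteq B$. Then \eqref{e:site} holds and $H[W_x]$ is connected. By sparseness,
\[
\eps e(H[W_x])\le|W_x|-(\alpha+\eps)e(H[W_x])\le|B|,
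\]
so $|W_x|\le(1+1/\eps)|B|\le K$. Thus $W_x$ is a site, and its boundary vertices are at distance at least $3/\eps$ from $x$.

Let $0\le j\le L-2$. By Definition~\ref{d:lambda} and Lemma~\ref{l:mono}(i), at least $n^{(j+2)\gamma}$ vertices are $(j\gamma,\alpha)$-safe. In increasing order of $j$, greedily choose a set $P_j$ of $\lceil n^{(j+3/2)\gamma}\rceil$ of them, keeping all chosen vertices at pairwise distance greater than $12K/\eps+2K$. For $x\in P_j$, the graph $H[W_x]$ with root $x$ and $a=j\gamma$ forms a template with either half.

Let $X$ and $Y$ be as in Definition~\ref{d:ready}. For $v\in X$, let $\mathcal B_v$ consist of the sets $\{x\}\cup\phi(W_x\setminus\{x\})$. Here $x$ is a chosen vertex, regarded as a label outside $V$. The map $\phi$ is any embedding of $H[W_x]$ in $M$ that sends $x$ to $v$, the other vertices to the other half, no boundary vertex into $X$, and no two boundary vertices to a pair in $Y$.

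We check the hypothesis of Lemma~\ref{l:pack} with $r=K$. Given $U$ and $S$, choose $j\le L-2$ with $n^{j\gamma}\le|U|<n^{(j+1)\gamma}$. As $|S|\le2K|U|<|P_j|$, some label $x\in P_j$ is not in $S$. Apply Lemma~\ref{l:rooted} to the two templates given by $x$. They have at most $2n^{-\gamma}(n^{j\gamma}+|S|)<|U|$ excluded roots in total. So some $v\in U$ has a member of $\mathcal B_v$ avoiding $S$.

Lemma~\ref{l:pack} now gives at most $|X|$ disjoint embeddings, of distinct sites, that cover $X$.
\end{proof}

\subsection{The Proof of Lemma~\ref{l:complete}}

A family $\mathcal C$ of nonempty sets \emph{covers} a family $\mathcal F$ if every member of $\mathcal F$ contains a member of $\mathcal C$. We use \cite[Theorem 1.2]{CC}, in the form given in \cite[Theorem 2.1]{CMMR}.

\begin{theorem}[Campos and Cheng]\label{t:CC}
Let $\mathcal F$ be a family of subsets of an $N$-element set, let $0<q<\delta<1/2$, and let $q'\ge2^{12}\delta^{-1}\log(1/\delta)(\log N)^2q$. Suppose that $\sum_{C\in\mathcal C}q^{|C|}\ge4\delta qN$ for every cover $\mathcal C$ of $\mathcal F$. Then the probability that a $q'$-random subset contains no member of $\mathcal F$ is at most $e^{-\delta q'N}$.
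\end{theorem}

We also use the local lemma of Lu and Sz\'ekely~\cite{LS}. Consider a uniformly random bijection, and events that each prescribe the images of some points. Suppose that numbers $z_A\in[0,1)$ satisfy $\Pr(A)\le z_A\prod_B(1-z_B)$ for every event $A$, where $B$ ranges over the other events that share a point or an image with $A$. Then with positive probability none of the events occurs.

\begin{proof}[Proof of Lemma~\ref{l:complete}]
Let $M$ be Maker's initial graph. Fix an $(\alpha+2\eps)$-sparse $H\not\subseteq M$ for which $M$ is $\eta$-ready. Let $\mathcal F$ consist of the sets $E(H')\setminus M$, where $H'$ ranges over the copies of $H$ in $K_n$. The main step is to show that a family $\mathcal C$ with
\[
\sum_{C\in\mathcal C}p^{|C|}\le\eta^4pn^2
\]
does not cover $\mathcal F$. Implicit constants below depend only on $\Delta$ and $\eps$.

\medskip\noindent\emph{Covering the heavy vertices.}
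Call $C\in\mathcal C$ \emph{small} if $|C|\le6/\eps$. For $T\subseteq V$, let $w(T)$ be the sum of $p^{|C|}$ over the small $C$ with $T\subseteq V(C)$. Put
\[
X=\{u:w(\{u\})>\eta^2pn\},\qquad Y=\{uu':w(\{u,u'\})>\eta^2\}.
\]
Then $|X|=O(\eta^2n)$ and $|Y|=O(\eta^2pn^2)$. So if $\eta_0$ is small, Definition~\ref{d:ready} supplies $W$ and $\psi$.

A \emph{boundary pair} is the image under $\psi$ of two boundary vertices of one site. Let $X'$ be the set of $u\notin\psi(W)$ for which the sum of $w(P\cup\{u\})$ over all boundary pairs $P$ exceeds $\eta$. There are $O(\eta n)$ boundary pairs and none lies in $Y$, so $|X'|=O(\eta^2n)$.

\medskip\noindent\emph{The bad events.}
Extend $\psi$ to a uniformly random bijection $\phi:V(H)\to V$. Call the vertices of $H$ outside $W$ \emph{positions}, the vertices of $\psi(W)$ \emph{fixed}, and the other vertices of $V$ \emph{free}. Let $E^*=E(H)\setminus E(H[W])$. There are two kinds of bad event.
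\begin{enumerate}
\item For each $u\in X'$ and each position $y$ within distance $6/\eps$ of $W$, the event that $\phi(y)=u$.
\item For each $C\in\mathcal C$ and each embedding $\iota$ of $C$ in $E^*$ that agrees with $\psi^{-1}$ on fixed vertices and sends free vertices to positions, the event that $\phi^{-1}$ extends $\iota$. We omit these events when they imply one of the first kind.
\end{enumerate}
If no bad event occurs, then $\phi(E(H))\setminus M$ contains no member of $\mathcal C$, as required.

A bad event involving $j\ge1$ positions has probability at most $(6/n)^j$, since $|W|\le n/2$. Give it \emph{mass} $z=(24/n)^j$. The local lemma applies if each position and each free vertex is involved in events of total mass at most $1/2$, since the relevant product is then at least $4^{-j}$.

\medskip\noindent\emph{The mass of one component.}
Let $C_0$ be a component of some $C\in\mathcal C$ that has an embedding $\iota$ as above. Suppose that it has $d$ edges, $r$ fixed vertices and $j$ free vertices. Give each of its embeddings mass $(24/n)^j$, so that masses multiply over components. Once the image of one vertex is specified, there are at most $\Delta^d$ embeddings. Put $c=24^2\Delta$.

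Sparseness gives $r+j\ge2+(\alpha+2\eps)(d-1)$. So if $r\le1$, all embeddings of $C_0$ together have mass at most
\begin{equation}\label{e:mass}
c^dn^{1-r-j}\le\frac{cp^d}{pn}\,(cn^{-2\eps})^{d-1}.
\end{equation}
If $r=0$, a single embedding has mass at most $cp^d/(pn^2)$.

If $r\ge2$, then $j\ge(\alpha+\eps)d$. When $\iota(C_0)$ meets only one site, this is \eqref{e:site}. When it meets $t\ge2$ sites, their distance forces $d\ge6tK/\eps$, and so $j\ge(\alpha+2\eps)d-tK\ge(\alpha+\eps)d$. The total mass is thus at most $p^d(cn^{-\eps})^d$.

Since $pn\ge n^{2\eps}$, in all cases the embeddings of $C_0$ have total mass at most $p^dn^{-\eps d/2}$. Consequently the events from members of $\mathcal C$ that are not small have total mass at most $n^{-3}\sum_Cp^{|C|}=o(1)$.

\medskip\noindent\emph{Checking the local condition.}
Events of the first kind contribute $O(\eta)$ at every position and every free vertex. It remains to consider small $C$. A component of a small $C$ with $r\ge2$ contains a boundary pair and is embedded within distance $6/\eps$ of $W$.

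Consider a free vertex $u$, and let $C_0$ be the component of $C$ containing it. The case $r\le1$ contributes at most $cw(\{u\})/(pn)=O(\eta^2)$, by \eqref{e:mass} and because $u\notin X$. The case $r\ge2$ contributes at most $\eta$ if $u\notin X'$, and nothing if $u\in X'$.

Consider a position $y$. For each small $C$ there are $O(1)$ ways to choose a component $C_0$ and embed it so that it covers $y$. The case $r=0$ contributes $O(\sum_Cp^{|C|}/(pn^2))=O(\eta^4)$. If $r=1$, then $C$ contains the image of one of the $O(1)$ boundary vertices within distance $6/\eps$ of $y$. These images are not in $X$, so \eqref{e:mass} bounds the contribution by $O(\eta^2)$. If $r\ge2$, then $C$ contains one of $O(1)$ boundary pairs. These are not in $Y$, so the contribution is again $O(\eta^2)$.

All the totals are at most $1/2$ if $\eta_0$ is small. Hence $\mathcal C$ does not cover $\mathcal F$.

\medskip\noindent\emph{Allowing for Breaker's hits.}
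Apply Theorem~\ref{t:CC} with $N=\binom n2$, $q=p$, $q'=p^*$ and $\delta=\eta^4/2\ge n^{-\eps/5}/2$. It shows that $M\cup G(n,p^*)$ is $H$-free with probability at most $e^{-\delta p^*N}$.

If each edge of $G(n,2q')$ is kept with probability $1/2$, then $t$ specified edges are all lost with probability $2^{-t}$. So for every increasing property,
\begin{equation}\label{e:halve}
\Pr\bigl(\text{deleting at most $t$ edges can make $G(n,2q')$ fail}\bigr)\le2^t\Pr\bigl(G(n,q')\text{ fails}\bigr).
\end{equation}
Take $t=\delta p^*N/2$, which exceeds $5\eta^5p^*n^2$ if $\eta_0$ is small. With probability at least $1-e^{-\delta p^*N/2}$, the graph $M\cup G^*$ contains $H$ after any $t$ edges are deleted from $G^*$. As $\delta p^*N\ge n^{1+2\eps}$ and there are at most $n^{\Delta n}$ choices of $H$, a union bound and Lemma~\ref{l:hits}(ii) finish the proof.
\end{proof}

\section{Breaker's Strategy}\label{s:breaker}

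Breaker combines two classical tools, the potential of Beck~\cite{Beck} and a version of the box game of \cite{CE}. The idea of using a potential to limit the number of threats created by a single move goes back to \cite{BL}.

\begin{lemma}\label{l:tools}
Breaker can achieve either of the following with bias $b$.
\begin{enumerate}
\item[(i)] Given a family $\mathcal A$ of edge sets, with repetitions allowed, Maker fully claims at most $\sum_{A\in\mathcal A}(1+b)^{-|A|}$ of its members.
\item[(ii)] Suppose that every pair has a nondecreasing load, initially zero, that loads change only at Maker's moves, and that each move adds at most $Q$ in total. If Breaker always claims the free pairs of largest load, then Maker never claims a pair of load greater than $3Q\ln n/b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), give a set $A$ containing no Breaker edge the weight $(1+b)^{-|A\setminus M|}$, and give other sets weight zero. Breaker repeatedly takes the free pair lying in the greatest total weight. If Maker's next pair lies in total weight $z$, then he removed at least $bz$ and she adds $bz$. So the total never exceeds its initial value.

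For (ii), let $\pi$ be a pair that is free after Breaker's turn $t$. Let $A_i$ consist of $\pi$ and the $ib$ pairs he claimed in turns $t-i+1,\dots,t$. Let $z_i$ be the average load of $A_i$ just after his turn $t-i$. Maker's next move adds at most $Q/(ib)$ to this average, and he then removes the $b$ heaviest members. So $z_{i-1}\le z_i+Q/(ib)$. Since $z_{t-1}=0$ and $t\le n^2$, we get $z_0\le3Q\ln n/b$.
\end{proof}

\begin{lemma}\label{l:block}
Let $J$ be an obstacle of bounded size for $(x,a,\alpha)$, and let $A\subseteq V$ have size $n^a$. With bias $\Omega(n^{\alpha+\eps})$, Breaker can prevent every embedding of $J$ in $M$ that maps $x$ into $A$ (or every embedding, if $x\notin V(J)$).
\end{lemma}

\begin{proof}
Let $\phi$ range over the injections $V(J)\to V$ satisfying the condition on $x$. If $f(J)<0$, apply Lemma~\ref{l:tools}(i) to the sets $\phi(J)$. The sum there is at most $n^{f(J)}<1$.

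Otherwise $J$ has two critical edges. Let $e$ be one of them. We show that Breaker can stop Maker from completing any $\phi(J)$ with an edge other than $\phi(e)$. Doing this for both critical edges proves the lemma. He divides his bias among $O(1)$ strategies, each of which receives $b'=\Omega(n^{\alpha+\eps})$.

First fix $U\subseteq J\setminus\{e\}$. We claim that he can ensure, for every pair $\pi$,
\begin{equation}\label{e:through}
|\{\phi:\phi(e)=\pi,\ \phi(J\setminus U)\subseteq M\}|=O(n^{\alpha|U|+\eps/4}).
\end{equation}
Let $r=\lceil8/\eps\rceil$. For each $\pi$ and each sequence $\phi_1,\dots,\phi_r$ with every $\phi_i(e)=\pi$, put the set $\bigl(\bigcup_i\phi_i(J\setminus U)\bigr)\setminus\{\pi\}$ into $\mathcal A$. We bound the sum in Lemma~\ref{l:tools}(i) by choosing the $\phi_i$ in turn.

Let $S$ be the set of vertices that $\phi_i$ maps to ends of $\pi$ or to previously used vertices. There are $O(1)$ choices for $S$ and its image. Let $J'\ni e$ consist of the edges of $J\setminus U$ inside $S$. All other edges of $J\setminus U$ have new images. So $\phi_i$ contributes a factor
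\[
O\bigl(n^{f(J)-f(J')+\alpha|U|}\bigr)=O(n^{\alpha|U|}),
\]
since $e$ is critical. The sum is therefore $O(n^{2+\alpha|U|r})$. It bounds the $r$th power of the left side of \eqref{e:through}, which proves the claim.

Now let $U\subseteq J\setminus\{e\}$ be nonempty. Say that a move of Maker \emph{creates} $(\phi,U)$ if it claims an edge of $\phi(J)$ and leaves $\phi(J)\setminus M=\phi(U)$. For each such $U$ and each $d\in U$, Breaker plays as in Lemma~\ref{l:tools}(ii). The load of $\pi$ in this game is the number of $\phi$ with $\phi(d)=\pi$ for which $(\phi,U)$ has been created.

We show by downward induction on $|U|$ that a move creates $(\phi,U)$ for at most $n^{\alpha|U|+\eps/2}$ maps $\phi$. The maps for which the move is $\phi(e)$ are counted by \eqref{e:through}. If the move is $\phi(d)$ with $d\ne e$, then $(\phi,U\cup\{d\})$ was created earlier, and $\phi$ counts towards the load of this pair in the game for $(U\cup\{d\},d)$. By induction, the number of such maps is at most
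\[
3n^{\alpha(|U|+1)+\eps/2}\ln n/b'=o(n^{\alpha|U|}).
\]
This completes the induction.

Finally take $U=\{d\}$. In this game, every pair that Maker claims has load at most $3n^{\alpha+\eps/2}\ln n/b'<1$. So she never completes $\phi(J)$ by claiming $\phi(d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
With bias $2n$, Breaker can stop Maker from claiming two adjacent edges. So we may assume that $\lambda(H)<1$. After halving $\eps$, we can choose $\alpha\in(\lambda(H),1]$ with $b\ge n^{\alpha+\eps}$. There is then an integer $k=n^a$ such that fewer than $k$ vertices are $(a,\alpha)$-safe. Fix an obstacle for each vertex that is not safe.

Every obstacle $J$ has $f(J)<2$, and so $v(J)<3+\alpha e(J)$. If one of our obstacles has more than $3/\eps$ edges, then $n^{v(J)}b^{-e(J)}<1$. In that case Breaker prevents all copies of $J$ by Lemma~\ref{l:tools}(i).

Otherwise the obstacles, with their roots, fall into $O(1)$ isomorphism classes. Breaker fixes a set $A$ of $k$ vertices and applies Lemma~\ref{l:block} to every class. (The constants in that lemma do not depend on $a$ or $\alpha$.) An embedding of $H$ in $M$ would map a vertex that is not safe into $A$, and he has prevented this.
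\end{proof}

\section{Computing the Threshold}\label{s:apps}

We begin with a test for safety. Let $J$ be a subgraph with $x\in V(J)$ and $v(J)\ge4$. Let $r(J)$ be the number of its other vertices that are not adjacent to $x$ in $J$. Put
\[
\rho(J)=\begin{cases}0&\text{if }r(J)=0,\\1&\text{if }r(J)\in\{1,2\},\\2&\text{if }r(J)\ge3,\end{cases}
\qquad\qquad R(J)=\frac{e(J)-3+\rho(J)}{v(J)-3}.
\]
Since $\rho\le r$, we always have $e(J)+\rho(J)\le\binom{v(J)}2$, and hence $R(J)\le(v(J)+2)/2$. When $a=0$,
\begin{equation}\label{e:R}
R(J)\le1/\alpha\quad\Longleftrightarrow\quad f(J)\ge2-(3-\rho(J))\alpha.
\end{equation}

\begin{lemma}\label{l:test}
If $H$ is $\alpha$-sparse and $R(J)\le1/\alpha$ for all such $J$, then $x$ is $(0,\alpha)$-safe.
\end{lemma}

\begin{proof}
Let $J$ be an obstacle. By sparseness $f(J)\ge1-\alpha$, so $J$ has two critical edges and neither contains $x$. Also $f(J)<2-\alpha$, so $x\in V(J)$ and $v(J)\ge4$.

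Suppose that a critical edge has $i$ ends adjacent to $x$ in $J$. Together with those $i$ edges it forms a proper subgraph with $f=2-(1+i)\alpha$. One of the two critical edges has $i\ge2-\rho(J)$. So $f(J)<2-(3-\rho(J))\alpha$, contradicting \eqref{e:R}.
\end{proof}

\subsection{The Proof of Theorem~\ref{t:LN}}

Let $w=(\Delta+3)/2$ and $w'=w-1/(2\Delta)$. Choose $\eps$, the reciprocal of an integer, so that $1/w+4\eps\le1/w'$. Let $H$ have maximum degree at most $\Delta$. The bound $e(J)\le\min\{\binom{v(J)}2,\Delta v(J)/2\}$ shows that $H$ is $\frac2{\Delta+2}$-sparse, and so it is $(1/w')$-sparse.

The \emph{tips} of the graph $K_{\Delta+1}^-$ are the ends of its missing edge. Call a vertex of $H$ \emph{special} if it is a tip of a copy of $K_{\Delta+1}^-$, not necessarily induced.

\begin{lemma}\label{l:dichotomy}
Either $\lambda(H)\ge1/w+3\eps$, or all but $O(n^{1-\eps})$ vertices of $H$ lie in components isomorphic to $K_{\Delta+1}$.
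\end{lemma}

\begin{proof}
Let $x$ be a vertex that is not special. We check that $R(J)\le w'$, writing $j=v(J)$.
\begin{itemize}
\item If $j\le\Delta$, then $R(J)\le(j+2)/2\le w-1/2$.
\item If $j=\Delta+1$, then $e(J)+\rho(J)=\binom j2$ would make $x$ special. So $R(J)\le w-1/(\Delta-2)$.
\item If $j=\Delta+2$, then $2e(J)\le\Delta j+1-r(J)$. So $e(J)+\rho(J)\le\Delta j/2+1$, and $R(J)\le w-1/(2\Delta-2)$.
\item If $j\ge\Delta+3$, then $R(J)\le(\Delta j/2-1)/(j-3)\le w-1/\Delta$.
\end{itemize}
So $x$ is $(0,1/w')$-safe. If there are at least $n^{1-\eps}$ such vertices, Lemma~\ref{l:mono}(iii) gives the first alternative.

It remains to show that a special vertex $x$ lying in no $K_{\Delta+1}$ has a neighbour that is not special. Let $x$ be a tip of $Q$, and let $y$ be a vertex of $Q$ other than the tips. The tips of $Q$ are not adjacent in $H$. Suppose that $y$ is a tip of $Q'$. The $\Delta-1\ge2$ non-tips of $Q'$ form a clique in the neighbourhood of $y$, so one of them, $z$, is a non-tip of $Q$. Both $V(Q)$ and $V(Q')$ equal the closed neighbourhood of $z$. As $y$ is adjacent to every other vertex of $Q$, the missing edge of $Q'$ is present in $H$. So $V(Q)$ spans a clique, a contradiction.
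\end{proof}

For the second alternative we replace Phase~1 by the next lemma. Its proof is close to arguments in \cite{LN}.

\begin{lemma}\label{l:cliques}
There are $c_1,\eta_1>0$ such that, against bias $b_1=\lfloor c_1n^{1/w}\rfloor$, Maker can build a graph in which every set $X$ of at most $\eta_1n$ vertices is covered by at most $|X|$ disjoint copies of $K_{\Delta+1}$.
\end{lemma}

\begin{proof}
We use the following theorem of \cite{ABKNP}, as stated in \cite[Theorem 2.1]{LN}. Let $0<\xi<1$, $q\ge10^8\xi^{-2}n^{-1/2}$ and $b\le10^{-24}\xi^6/q$. Against any fixed strategy of Breaker, with probability $1-o(1)$ the graph $\Gamma\sim G(n,q)$ is such that Maker can claim a subgraph $G\subseteq\Gamma$ that has minimum degree at least $(1-\xi)nq$, and at least $(1-\xi)n^2q^3/2$ edges inside every neighbourhood $N_\Gamma(v)$. (By the symmetry of $K_n$, which player starts affects $c_1$ by at most a factor of $2$.)

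Take $q=3n^{-1/w}$. For a small constant $\kappa=\kappa(\Delta)>0$, with probability $1-o(1)$ the graph $\Gamma$ has the following properties.
\begin{enumerate}
\item Every vertex has $(1+o(1))nq/2$ neighbours in each half, every neighbourhood spans $(1+o(1))n^2q^3/2$ edges, and all codegrees are at most $2nq^2$.
\item For every $v$, the neighbours of $v$ in the other half span a graph that contains $K_\Delta$ even after any $\kappa n^2q^3$ edges are deleted.
\item If $|S|\le\kappa n/100$, then at most $|S|/\ln n$ vertices have more than $\kappa nq/8$ neighbours in $S$.
\end{enumerate}
The first follows from Chernoff's inequality. For the second, the graph in question is distributed as $G(n',q)$ with $n'\ge nq/3$, so that $q\ge(n')^{-2/(\Delta+1)}$. By Janson's inequality \cite[Theorem 3.9]{JLR}, $G(n',q/2)$ is then $K_\Delta$-free with probability $\exp(-\Omega(n^2q^3))$. Now apply \eqref{e:halve}. For the third, a violation gives a set of $u=\lfloor|S|/\ln n\rfloor+1$ vertices joined to $S$ by at least $\kappa nqu/16$ edges, where at most $\kappa nqu/100$ are expected. This has probability $\exp(-\Omega(nqu))$, and there are $\exp(O(u\ln^2n))$ choices of the two sets.

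Take $\xi=\kappa/8$, and suppose that $v$ has at most $\kappa nq/8$ neighbours in $S$. From $\Gamma[N_\Gamma(v)]$ delete the edges that are not in $G$, that meet $S$, or that meet $N_\Gamma(v)\setminus N_G(v)$. By the first property we delete at most $(\kappa/16+\kappa/2+o(1))n^2q^3$ edges. So $v$ lies in a $K_{\Delta+1}$ of $G$ whose other vertices are in the other half and avoid $S$. By the third property, Lemma~\ref{l:pack} applies with $r=\Delta$ whenever $|X|\le\kappa n/(200\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:LN}]
Maker follows two strategies at once. The first, from Theorem~\ref{t:main}(i), builds every $H$ with $\lambda(H)\ge1/w+3\eps$.

For the second, set $\alpha=1/w+2\eps$ and $\eta=\min\{\eta_0,\eta_1,1/(2\Delta+2)\}$. She begins with the strategy of Lemma~\ref{l:cliques}, imagining extra Breaker edges so that he gains $b_1$ edges between her moves. The imagined game ends within $n^2/b_1$ moves. So if $c$ is small, the real Breaker owns at most $\eta^5n^2$ edges at that point.

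A component $K_{\Delta+1}$ of $H$ is a site with empty boundary. Hence her graph is now $\eta$-ready for every $H$ in the second alternative of Lemma~\ref{l:dichotomy}. These graphs are $(\alpha+2\eps)$-sparse, and the bias is less than $n^{\alpha-\eps}$. She plays Phase~2, and Lemma~\ref{l:complete} completes the proof.
\end{proof}

\subsection{The Proofs of Theorems~\ref{t:powers} and~\ref{t:factors}}

\begin{proof}[Proof of Theorem~\ref{t:powers}]
First consider the $k$th power of a path, with any root. A subgraph on $j\ge k$ vertices has at most $kj-\binom{k+1}2$ edges, and the graph is $(1/k)$-sparse. If $j=k+3$ and $r(J)\ge3$, then the root has degree at most $k-1$ in $J$, and the edge bound improves by one. It follows that
\[
R(J)\le\begin{cases}(k+4)/2&\text{if }j\le k+2,\\[2pt] (k+5)/2-2/k&\text{if }j=k+3,\\[2pt] k+\bigl(3k-1-\binom{k+1}2\bigr)/(j-3)&\text{if }j\ge k+4.\end{cases}
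\]
The last numerator equals $2,2,1$ for $k=2,3,4$, and is negative for $k\ge5$. So $R(J)\le w_k$ in all cases, and the root is $(0,1/w_k)$-safe.

In $C_n^k$, with $a=0$ and $\alpha=1/w_k-\eps$, an obstacle satisfies $\eps kv(J)-1\le f(J)<2$. It therefore has bounded size, and for large $n$ it lies in the $k$th power of a path. This is impossible by the previous paragraph and Lemma~\ref{l:mono}(i). So $\lambda(C_n^k)\ge1/w_k-o(1)$.

For the upper bound it suffices to find an obstacle with $a=0$ whenever $\alpha>1/w_k$, since all roots are equivalent. If $k\ge5$, the whole graph has $f<0$. For $k\le4$, we give a subgraph $J$ and two of its edges such that, at $\alpha=1/w_k$, every $J'\subseteq J$ containing one of them has $f(J')\ge f(J)$. Both edges are then critical for every larger $\alpha$. Number the vertices along the cycle, with root $0$. Subgraphs $J'$ avoiding the root have $f(J')\ge2-\alpha$, so we need only consider those containing it.

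For $k=2,3$, let $J$ be induced by $\{0,\dots,k+1\}$, and take two edges at the vertex $k+1$. Here $f(J)=2-2\alpha$. If $v(J')=3$, then $J'$ is a path and $f(J')=2-2\alpha$. Otherwise $\rho(J')\ge1$, and \eqref{e:R} gives $f(J')\ge2-2\alpha$.

For $k=4$, let $J$ be induced by $\{0,\dots,7\}$, and take the edges $\{5,7\}$ and $\{6,7\}$. Here $e(J)=22$ and $f(J)=2-\alpha$. If $r(J')\ge3$, then \eqref{e:R} gives $f(J')\ge2-\alpha$. Otherwise $r(J')=2$ and $J'$ omits $5$ or $6$. For $v(J')=4,5,6,7$ it then has at most $4,8,13,17$ edges respectively. In each case $e(J')-1\le\frac{21}5(v(J')-3)$, which says that $f(J')\ge2-\alpha$.

So $\lambda(C_n^k)=1/w_k+o(1)$, and Theorem~\ref{t:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:factors}]
Let $H$ be an $F$-factor. Taking $k=1$ in Definition~\ref{d:lambda} gives $\lambda(H)\le\beta$.

Conversely, let $x$ be $(0,\beta)$-safe in one of the copies of $F$. Then $F$, and hence $H$, is $\beta$-sparse. So $f\ge0$ on all subgraphs of $H$. As $f$ is additive over components, every obstacle is connected. By sparseness it contains $x$, so it lies in that copy of $F$, which is impossible. Thus at least $n/|V(F)|$ vertices are $(0,\beta)$-safe in $H$. Lemma~\ref{l:mono}(iii) gives $\lambda(H)\ge\beta-o(1)$, and Theorem~\ref{t:main} applies.
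\end{proof}

\end{document}
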